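\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{The Pauli principle and bulk universality\\ for complex sample covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $Y$ be an $N\times p$ matrix with i.i.d.\ complex entries having a regular density, and let
$p/N\to\gamma\in(0,\infty)$. P\'ech\'e proved that the two-point function and the spacing
distribution of $\frac1N YY^*$ at a fixed bulk energy converge to those of the sine process. We give
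a short self-contained proof, which yields local $L^1$ convergence of all correlation functions and
needs one derivative of the density instead of six. The signed square root of the eigenvalue density
is a fermionic wave function. Its local kinetic energy turns out to be asymptotically the least that
the Pauli principle allows, and this forces the sine kernel.
\end{abstract}

\section{Introduction}
\subsection{Model and result}

Let $Y$ be an $N\times p$ complex random matrix, and let $\lambda_1,\dots,\lambda_N$ be the
eigenvalues of
\[ M_N=\frac1N YY^*. \]
We take $p\ge N$ and $p/N\to\gamma\in[1,\infty)$; for $p<N$ see Remark \ref{rem:small}. The real and
imaginary parts of the entries of $Y$ are $2Np$ independent variables $y_\alpha$ with a common
density $\nu(x)=\pi^{-1/2}e^{-x^2-V(x)}$. We assume that, for some $C,k_0,\delta>0$,
\begin{gather}
V\in\mathcal C^1(\R),\qquad |V'(x)|\le C(1+x^2)^{k_0},\label{H1}\\
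\nu(x)\le Ce^{-\delta|x|},\label{H2}\\
\int x\,\nu(x)\,dx=0,\qquad \int x^2\nu(x)\,dx=\frac12.\label{H3}
\end{gather}
The Mar\v{c}enko--Pastur density is
\[ \rho_\gamma(u)=\frac{\sqrt{(u_+-u)(u-u_-)}}{2\pi u},\qquad u_-<u<u_+,\qquad
u_\pm=(1\pm\sqrt\gamma)^2 . \]
For $f\in L^\infty(\R^m)$ with compact support, the local eigenvalue statistic at $u$ is
\[ S_N^{(m)}(f,u,\rho_N)=\sum_{j_1,\dots,j_m\ \mathrm{distinct}}
f\big(\rho_N(\lambda_{j_1}-u),\dots,\rho_N(\lambda_{j_m}-u)\big). \]
The sine kernel and its correlation functions are
\[ K(x,y)=\frac{\sin\pi(x-y)}{\pi(x-y)},\qquad
R^{(m)}(x_1,\dots,x_m)=\det\big(K(x_j,x_k)\big)_{j,k=1}^m . \]

\begin{theo}\label{th:corr}
Assume \eqref{H1}--\eqref{H3}. Let $u\in(u_-,u_+)$ and $\rho_N=N\rho_\gamma(u)$. For every $m\ge1$
and every $f\in L^\infty(\R^m)$ with compact support,
\[ \lim_{N\to\infty}\E S_N^{(m)}(f,u,\rho_N)=\int_{\R^m}f(x)R^{(m)}(x)\,dx . \]
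In particular, for $m=2$ the limit is $\int f(x,y)\big(1-K(x,y)^2\big)\,dx\,dy$.
\end{theo}

For the second result, label the eigenvalues increasingly. Let $t_N\to\infty$ with $t_N/N\to0$, and
for $s\ge0$ put
\[ S_N(s,u)=\frac1{2t_N}\,\#\Big\{j<N:\ \lambda_{j+1}-\lambda_j\le\frac s{\rho_N},\
|\lambda_j-u|\le\frac{t_N}{\rho_N}\Big\}. \]
Write $D(s)=\det(I-K)_{L^2(0,s)}$.

\begin{theo}\label{th:spacing}
Assume \eqref{H1}--\eqref{H3}. Let $u\in(u_-,u_+)$ and $\rho_N=N\rho_\gamma(u)$. Then
\[ \lim_{N\to\infty}\E S_N(s,u)=\int_0^sD''(t)\,dt . \]
\end{theo}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of P\'ech\'e \cite{Pe}, together with the extensions to
$m=3$ and to exponential tails indicated there. In \cite{Pe}, $V$ has six polynomially bounded
derivatives and $t_N=o(N^{1-\beta})$ for some $\beta>0$.
\end{remark}

Bulk universality beyond invariant ensembles began with Johansson's analysis \cite{Jo} of Wigner
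matrices with a Gaussian component, which Ben Arous and P\'ech\'e \cite{BP} adapted to sample
covariance matrices. The proof in \cite{Pe} follows \cite{EPRSY}. It combines a local
Mar\v{c}enko--Pastur law, a saddle point analysis of a double contour integral with Bessel functions,
and a reverse heat flow. Other proofs compare the matrix with a Gaussian divisible one, by moment
matching \cite{TV} or together with the relaxation of Dyson Brownian motion \cite{ESYY,PY}.

The most direct route so far is due to Bourgade and Huang \cite{BH}, who showed that the hierarchy of
microscopic loop equations characterizes the sine process. Given their theorem and a local law,
universality follows quickly; see also \cite{GHW}. The characterization itself is substantial. It
requires a uniqueness theorem for systems of partial differential equations satisfied by ratios of
characteristic polynomials, with any number of variables. Riabov \cite{Ri} gave a second proof, by
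induction and maximum principles. These criteria give vague convergence, so the merely measurable
test functions of Theorem \ref{th:corr} would need a further argument.

The proof below replaces the hierarchy by one inequality. It uses no dynamics, no comparison
ensemble, no asymptotics of special functions and no quoted local law. Its outside inputs are three
textbook facts, stated where they are used: the Jacobian of the singular value decomposition, the
canonical anticommutation relations, and a moment bound for quadratic forms. Unlike the methods of
\cite{BH,Ri}, it is confined to complex entries with a density.

\subsection{The idea of the proof}

Rescale the eigenvalues around $u$ to points $x_j$ with unit mean spacing. Let $\psi$ be the square
root of their joint density, taken with the sign of the Vandermonde determinant. This is an
antisymmetric unit vector of $L^2(\R^N)$, that is, a state of $N$ fermions. There are three steps.

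\begin{enumerate}
\item Near $u$, the logarithmic derivative of $\psi$ is that of a log-gas, up to a force coming from
$V'$. This force is small because $V'(y_\alpha)$ is orthogonal to $1$ and to $y_\alpha$.
\item After an integration by parts, the kinetic energy of $\psi$ in a window of length $L$ is at
most $\pi^2/3+O(L^{-2})$ per unit length.
\item By the Pauli principle, fermions of density one have kinetic energy at least $\pi^2/3$ per unit
length. The minimum is reached by filling the momenta in $[-\pi,\pi]$, and this state has the
correlation functions $R^{(m)}$. The total excess energy in the window is $O(1/L)$, which is too
little to displace even one particle. This is why no averaging over $u$ is needed.
\end{enumerate}

Several ingredients are borrowed. Log-gases were viewed as quantum ground states by Sutherland
\cite{Su}, and it is classical that the sine process describes free fermions; see \cite{TSZ}. Step 3
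uses the coherent state and bathtub argument of Thomas--Fermi theory \cite{Li}. It also uses the
principle that a fermionic state is determined by its one-particle density matrix when the latter is
a projection \cite{PS,Ba}. Closest in spirit is the work of Erd\H{o}s, Ram\'irez, Schlein and Yau
\cite{ERSY}, who deduce the sine kernel from a small Dirichlet form, by way of local equilibrium
measures and orthogonal polynomials. Lemma \ref{lem:force} bounds eigenvector overlaps by a trace of
two resolvents, as in \cite{CES,GHW}. Lemma \ref{lem:density} is the loop equation moment estimate of
Bourgade, Mody and Pain \cite{BMP}. To our knowledge, the new point is to identify the limit through
the kinetic energy bound of step 2.

Section \ref{sec:main} carries out these steps, and Section \ref{sec:proofs} deduces the two
theorems. The resolvent estimates behind step 1 are proved in Appendix \ref{app}.

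\section{The eigenvalues as a system of fermions}\label{sec:main}

In this section $u\in(u_-,u_+)$ is fixed, and $u_N$, $\rho_N$ are any sequences such that
\begin{equation}\label{seq}
u_N\to u,\qquad \rho_N/N\to\rho_\gamma(u).
\end{equation}
We label the eigenvalues in uniformly random order and put $x_j=\rho_N(\lambda_j-u_N)$. The
correlation function $R_N^{(m)}$ is $N!/(N-m)!$ times the density of $(x_1,\dots,x_m)$. Our goal is
the following statement.

\begin{prop}\label{prop:main}
For every $m\ge1$ and every compact interval $J$,
\[ \lim_{N\to\infty}\int_{J^m}\big|R_N^{(m)}(x)-R^{(m)}(x)\big|\,dx=0 . \]
\end{prop}

A window length $L\ge1$ will appear. We always let $N\to\infty$ first, so $N$ is large in terms of
$L$, and $o(1)$ refers to $N\to\infty$ at fixed $L$. Constants $C,c>0$ do not depend on $N$ or $L$
unless indicated. For a random variable, $\|\cdot\|_q$ is the $L^q$ norm.

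\subsection{The wave function}

Write $Y=\sqrt N\sum_{j\le N}\sqrt{\lambda_j}\,\bu_j\bv_j^*$, where the $\bu_j$ and $\bv_j$ are the
first $N$ columns of the two matrices in $\omega\in U(N)\times U(p)$. Let $d\omega$ be Haar measure
and $\Delta(\lambda)=\prod_{j<k}(\lambda_k-\lambda_j)$. Lebesgue measure on $\C^{N\times p}$ is a
constant multiple of the image of $\Delta(\lambda)^2\prod_j\lambda_j^{p-N}d\lambda\,d\omega$, where
$\lambda\in(0,\infty)^N$; see \cite[Section 4.1]{AGZ}. We may therefore generate $Y$ from a random
pair $(\lambda,\omega)$, and $\lambda$ has the density
\begin{equation}\label{dens}
P_N(\lambda)=C_N\,\Delta(\lambda)^2\,h(\lambda)\prod_j\lambda_j^{p-N}e^{-N\lambda_j},\qquad
h(\lambda)=\int e^{-\sum_\alpha V(y_\alpha)}\,d\omega .
\end{equation}
The function $h$ is symmetric, positive and $\mathcal C^1$ on $(0,\infty)^N$.

Let $V'(Y)$ be the matrix with entries $V'(\Re Y_{ab})+iV'(\Im Y_{ab})$, and put
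\[ H=\frac1{\sqrt N}\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix},\qquad
Z=\frac1{\sqrt N}\begin{pmatrix}0&V'(Y)\\V'(Y)^*&0\end{pmatrix},\qquad G(w)=(H-w)^{-1}. \]
The matrix $H$ has eigenvalues $\pm\sqrt{\lambda_j}$, with eigenvectors $(\bu_j,\pm\bv_j)/\sqrt2$.
Its remaining eigenvectors have the form $(0,\bv)$. In this basis the diagonal entries of $Z$ are
$\pm\zeta_j$ and $0$, where $\zeta_j=N^{-1/2}\Re\,\bu_j^*V'(Y)\bv_j$. Hence, for $\Im w>0$,
\begin{equation}\label{traces}
\Tr ZG(w)=\sum_j\frac{2\sqrt{\lambda_j}\,\zeta_j}{\lambda_j-w^2},\qquad
\Tr\big(Z\Im G(w)\big)^2\ge\sum_j\zeta_j^2\Big(\Im\frac1{\sqrt{\lambda_j}-w}\Big)^2 .
\end{equation}
At fixed $\omega$, the derivative of $\sum_\alpha V(y_\alpha)$ with respect to $\sqrt{\lambda_j}$ is
$N\zeta_j$. Therefore
\begin{equation}\label{dlogh}
\partial_{\lambda_j}\log h=-\frac N{2\sqrt{\lambda_j}}\,\E[\zeta_j\mid\lambda].
\end{equation}
At fixed $N$, \eqref{H1} shows that $\zeta_j$ is bounded by a polynomial in $\lambda$, and \eqref{H2}
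shows that $P_N\le C_N'\Delta^2\exp\{-\delta(\sum_j\lambda_j)^{1/2}\}$, after decreasing $\delta$.
These two bounds make every term in the integrations by parts below integrable.

Define the real antisymmetric unit vector $\psi=\psi_N\in L^2(\R^N)$ by
\[ \psi(x)=\operatorname{sgn}\Delta(x)\,\big(\rho_N^{-N}P_N(\lambda)\big)^{1/2},\qquad
\lambda_j=u_N+x_j/\rho_N, \]
with $\psi=0$ if some $\lambda_j\le0$. Thus $\psi^2$ is the density of $x$. Where all $\lambda_j$ are
positive, $\psi$ is $\Delta(x)$ times a positive $\mathcal C^1$ function. With
$\partial_j=\partial/\partial x_j$, \eqref{dens} and \eqref{dlogh} give
\begin{equation}\label{dpsi}
\partial_j\psi=(B_j+F_j)\psi,\qquad B_j=c_N+\sum_{k\ne j}\frac1{x_j-x_k},
\end{equation}
where $c_N=\frac1{2\rho_N}\big(\frac{p-N}{u_N}-N\big)$ is a bounded real sequence and
\[ F_j=\frac{p-N}{2\rho_N}\Big(\frac1{\lambda_j}-\frac1{u_N}\Big)
-\frac N{4\rho_N\sqrt{\lambda_j}}\,\E[\zeta_j\mid\lambda]. \]
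Fix $\delta_0\in(0,1/2)$ so that, for large $N$, $|x_j|\le\delta_0N$ implies $\lambda_j\ge u/2$.

\subsection{Concentration results}

The independence of the entries is exploited through the next proposition, which is proved in
Appendix \ref{app}.

\begin{prop}\label{prop:res}
Let $\kappa,\epsilon\in(0,1)$ and $q\ge1$. Uniformly for $\kappa\le\Re w\le1/\kappa$ and
$\kappa/N\le\Im w\le1$,
\begin{gather}
\max_{a,b}\|G_{ab}(w)\|_q\le C_{\kappa,\epsilon,q}\,N^\epsilon,\label{res1}\\
\E\big|\Tr ZG(w)\big|^2+\E\Tr\big(Z\Im G(w)\big)^2\le C_{\kappa,\epsilon}\,N^{1+\epsilon}.\label{res2}
\end{gather}
\end{prop}

We draw two consequences. The first is that the forces $F_j$ are negligible.

\begin{lemma}\label{lem:force}
We have $\displaystyle\lim_{N\to\infty}\E\sum_{j:\,|x_j|\le\delta_0N}\frac{F_j^2}{1+x_j^2}=0$.
\end{lemma}

\begin{proof}
Let $1\le\ell\le N$ and $w=\sqrt{u_N}+i\ell/N$. If $|x_j|\le\ell$, then
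$\Im(\sqrt{\lambda_j}-w)^{-1}\ge cN/\ell$. So \eqref{traces} and \eqref{res2}, with $\epsilon=1/2$,
give $\E\sum_{|x_j|\le\ell}\zeta_j^2\le C\ell^2N^{-1/2}$. Summing over dyadic $\ell$,
\[ \E\sum_{|x_j|\le N/2}\frac{\zeta_j^2}{1+x_j^2}\le CN^{-1/2}\log N . \]
For $|x_j|\le\delta_0N$ we have $F_j^2\le Cx_j^2/N^2+C\,\E[\zeta_j^2\mid\lambda]$, and the first term
contributes at most $C/N$ to the sum.
\end{proof}

The second is that the density of points in a long window is close to one. Put
\[ \chi_0(x)=\frac L{x^2+L^2}=\Im\frac1{x-iL},\qquad b_L=\sum_j\chi_0(x_j). \]

\begin{lemma}\label{lem:density}
For all $q\ge1$ and $L\ge1$, $\ \limsup_N\|b_L-\pi\|_q\le C_q/L$.
\end{lemma}

\begin{proof}
Let $z=u_N+iL/\rho_N$ and $m_N=\frac1N\sum_j(\lambda_j-z)^{-1}$, so that $b_L=(N/\rho_N)\Im m_N$. Put
\[ Q=zm_N^2+(z+1-p/N)\,m_N+1 . \]
The roots of this quadratic polynomial in $m_N$ converge to
$\frac{\gamma-1-u}{2u}\pm i\pi\rho_\gamma(u)$. Since $\Im m_N>0$, the distance from $m_N$ to the lower
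root is at least $c$. Hence $|b_L-\pi|\le C|Q|+o(1)$, and it suffices to bound $\|Q\|_{2n}$ for
integers $n\ge1$.

Let $\Phi=Q^{n-1}\overline Q^{\,n}$ and $\phi(t)=t/(t-z)$. As $\phi(0)=0$, the function
$\sum_j\partial_{\lambda_j}\big(\phi(\lambda_j)\Phi P_N\big)$ has integral zero. We have
\begin{gather*}
\sum_j\phi'(\lambda_j)+\sum_{j\ne k}\frac{2\phi(\lambda_j)}{\lambda_j-\lambda_k}=-zN^2m_N^2,\\
\sum_j\phi(\lambda_j)\Big(\frac{p-N}{\lambda_j}-N\Big)=(p-N)Nm_N-N^2(1+zm_N),
\end{gather*}
and these add up to $-N^2Q$. Using \eqref{traces} and \eqref{dlogh} for the derivative of $h$, we get
\begin{equation}\label{loop}
\E|Q|^{2n}=\frac1{N^2}\,\E\sum_j\phi(\lambda_j)\,\partial_{\lambda_j}\Phi
-\frac1{4N}\,\E\big[\Phi\Tr ZG(\sqrt z)\big].
\end{equation}
Since $m_N=(N\sqrt z)^{-1}\sum_{a\le N}G_{aa}(\sqrt z)$, \eqref{res1} gives
$\|\Phi\|_2\le C_nN^{1/8}$. By \eqref{res2}, the last term of \eqref{loop} is then $o(1)$. For the
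other term we use $|\phi|\le CN/L$ and
\[ \sum_j|\partial_{\lambda_j}Q|\le C(1+|m_N|)\frac{\Im m_N}{\Im z}\le\frac{CN}L\,(1+|Q|). \]
Thus $\E|Q|^{2n}\le C_nL^{-2}\,\E\big[|Q|^{2n-2}+|Q|^{2n-1}\big]+o(1)$. By H\"older's inequality,
$\limsup_N\|Q\|_{2n}\le C_n'/L$.
\end{proof}

\subsection{The local kinetic energy}

Fix a smooth function $\theta:\R\to[0,1]$ that is supported in $(-\delta_0,\delta_0)$ and equals $1$
near $0$. Put
\[ g(x)=\theta(x/N)\sqrt{\chi_0(x)},\qquad \chi=g^2 . \]
For $N\ge L$, direct differentiation gives
\begin{equation}\label{cut}
|gg''|+|\chi''|\le CL^{-2}\chi_0,\qquad
\sup_x\big|(\chi-\chi_0)^{(n)}(x)\big|\le C_LN^{-2-n}\quad(n=0,1,2).
\end{equation}

\begin{prop}\label{prop:kin}
The local kinetic energy $T=\sum_j\int\chi(x_j)(\partial_j\psi)^2\,dx$ satisfies
\[ T\le\tfrac13\,\E\,b_L^3+CL^{-2}+o(1). \]
\end{prop}

\begin{proof}
Since $B_j\Delta^2$ is a polynomial, $\chi(x_j)B_j\psi^2$ is $\mathcal C^1$ and compactly supported
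in $x_j$. Integrating its derivative and using \eqref{dpsi},
\[ \E\big[\chi'(x_j)B_j+\chi(x_j)\,\partial_jB_j+2\chi(x_j)B_j(B_j+F_j)\big]=0 . \]
As $(B_j+F_j)^2=F_j^2+2B_j(B_j+F_j)-B_j^2$, it follows that
\begin{equation}\label{T}
T=\E\sum_j\chi(x_j)F_j^2-\E A,\qquad
A=\sum_j\Big(\chi'(x_j)B_j+\chi(x_j)\big(B_j^2+\partial_jB_j\big)\Big).
\end{equation}
The first term of $T$ is $o(1)$ by Lemma \ref{lem:force}. In $A$ the double poles cancel:
\[ B_j^2+\partial_jB_j=\sum_{\substack{k,l\ne j\\k\ne l}}\frac1{(x_j-x_k)(x_j-x_l)}
+\sum_{k\ne j}\frac{2c_N}{x_j-x_k}+c_N^2 . \]
Write $\chi[\cdot,\cdot]$ and $\chi[\cdot,\cdot,\cdot]$ for divided differences. Symmetrizing, we
obtain $A=\Lambda(\chi)-\frac16\sum_j\chi''(x_j)$, where
\[ \Lambda(\chi)=\frac13\sum_{j,k,l}\chi[x_j,x_k,x_l]+c_N\sum_{j,k}\chi[x_j,x_k]
+c_N^2\sum_j\chi(x_j) \]
and the indices are unrestricted. Indeed, the triples of distinct indices in the first sum give the
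sum over $k\neq l$ above. Those with exactly two equal indices contribute
$\sum_{j\ne k}\chi[x_j,x_j,x_k]=\sum_{j\ne k}\chi'(x_j)/(x_j-x_k)$. Those with three equal indices
contribute $\frac16\sum_j\chi''(x_j)$. The terms containing $c_N$ are matched in the same way.

By \eqref{cut} and the mean value theorem, $\Lambda(\chi)=\Lambda(\chi_0)+O_L(1/N)$. The divided
differences of $(x-iL)^{-1}$ are, up to sign, products of its values. So, with
$\sigma=\sum_j(x_j-iL)^{-1}$,
\[ \Lambda(\chi_0)=\Im\Big(\frac{\sigma^3}3-c_N\sigma^2+c_N^2\sigma\Big)
=\frac13\Im(\sigma-c_N)^3=(\Re\sigma-c_N)^2\,b_L-\frac{b_L^3}3\ge-\frac{b_L^3}3 . \]
Finally, $\E\sum_j|\chi''(x_j)|\le CL^{-2}\,\E b_L\le CL^{-2}$ by \eqref{cut} and Lemma
\ref{lem:density}. Insert these bounds in \eqref{T}.
\end{proof}

\subsection{Asymptotics of the correlation functions}

For $f\in L^2(\R)$, the annihilation operator $a(f)$ acts on antisymmetric functions
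$\eta\in L^2(\R^n)$ by
\[ \big(a(f)\eta\big)(x_2,\dots,x_n)=\sqrt n\int\overline{f(x_1)}\,\eta(x_1,\dots,x_n)\,dx_1 . \]
These operators satisfy the canonical anticommutation relations \cite[Section 5.2]{BR}
\begin{equation}\label{CAR}
a(f)a(\tilde f)+a(\tilde f)a(f)=0,\qquad
a(f)a(\tilde f)^*+a(\tilde f)^*a(f)=\langle f,\tilde f\rangle .
\end{equation}
In particular, we have the Pauli principle in the form
\begin{equation}\label{Pauli}
\|a(f)\eta\|^2+\|a(f)^*\eta\|^2=\|f\|^2\|\eta\|^2 ,
\end{equation}
and both $a(f)$ and $a(f)^*$ have norm at most $\|f\|$. As an operator on $L^2(\R)$, $K$ is the
orthogonal projection onto the functions with Fourier transform supported in $[-\pi,\pi]$. We first
show that, in the limit, these modes are full and all the others are empty.

\begin{lemma}\label{lem:sea}
For every $f\in L^2(\R)$, $\ \|a((I-K)f)\psi\|\to0$ and $\|a(Kf)^*\psi\|\to0$.
\end{lemma}

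\begin{proof}
Let $e_\xi(x)=g(x)e^{i\xi x}$. By Plancherel's theorem in $x_1$, and one integration by parts,
\begin{align*}
\int\|a(e_\xi)\psi\|^2\,\frac{d\xi}{2\pi}&=\E\sum_j\chi(x_j)=\E b_L+o(1),\\
\int\xi^2\|a(e_\xi)\psi\|^2\,\frac{d\xi}{2\pi}&=N\int\big(\partial_1(g(x_1)\psi)\big)^2dx
=T-\E\sum_j(gg'')(x_j)\le T+CL^{-2}.
\end{align*}
Consider the excess energy
\[ \mathcal E=\int_{|\xi|>\pi}(\xi^2-\pi^2)\,\|a(e_\xi)\psi\|^2\,\frac{d\xi}{2\pi}
+\int_{|\xi|<\pi}(\pi^2-\xi^2)\,\|a(e_\xi)^*\psi\|^2\,\frac{d\xi}{2\pi}, \]
in which both integrands are nonnegative. We apply \eqref{Pauli}, then Proposition \ref{prop:kin}
and $\|g\|^2\le\pi$, and then Lemma \ref{lem:density}:
\begin{align*}
\mathcal E&=\int(\xi^2-\pi^2)\,\|a(e_\xi)\psi\|^2\,\frac{d\xi}{2\pi}+\frac{2\pi^2}3\|g\|^2\\
&\le\E\Big[\frac{b_L^3}3-\pi^2b_L+\frac{2\pi^3}3\Big]+CL^{-2}+o(1)\\
&=\frac13\,\E\big[(b_L-\pi)^2(b_L+2\pi)\big]+CL^{-2}+o(1)\ \le\ C'L^{-2}+o(1).
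\end{align*}

By density, it is enough to treat $f(x)=\int\varphi(\xi)e^{i\xi x}d\xi$, where $\varphi$ is smooth
and compactly supported either in $\{|\xi|>\pi\}$ or in $\{|\xi|<\pi\}$. Then
$gf=\int\varphi(\xi)e_\xi\,d\xi$. In the first case the Cauchy--Schwarz inequality gives
$\|a(gf)\psi\|\le C_f\,\mathcal E^{1/2}$, whence
\[ \|a(f)\psi\|\le C_f\,(L\mathcal E)^{1/2}+\big\|(1-\sqrt L\,g)f\big\| . \]
Here $\sqrt L\,g(x)=\theta(x/N)(1+x^2/L^2)^{-1/2}$. So both terms vanish as $N\to\infty$ and then
$L\to\infty$, while the left side does not depend on $L$. In the second case the same bounds hold
for $a(f)^*\psi$.
\end{proof}

\begin{lemma}\label{lem:wick}
For all $f_1,\dots,f_m\in L^2(\R)$,
\[ \lim_{N\to\infty}\|a(f_m)\cdots a(f_1)\psi\|^2=\det\big(\langle f_j,Kf_k\rangle\big)_{j,k=1}^m . \]
\end{lemma}

\begin{proof}
By \eqref{CAR}, a factor $a((I-K)f_j)$ can be moved to the right until it acts on $\psi$, where it
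gives $o(1)$. So we may assume that $f_j=Kf_j$ for all $j$. The product $a(f_m)\cdots a(f_1)$ is
alternating in the $f_j$. Hence both sides vanish if the $f_j$ are linearly dependent, and both are
multiplied by $|\det S|^2$ when a matrix $S$ is applied to the family $(f_j)$. So we may also assume
that the $f_j$ are orthonormal, and we must show that the limit is $1$.

Let $\eta=a(f_{m-1})\cdots a(f_1)\psi$. The operator $a(f_m)^*$ anticommutes with $a(f_j)$ for $j<m$,
so $\|a(f_m)^*\eta\|\le\|a(f_m)^*\psi\|\to0$. By \eqref{Pauli}, $\|a(f_m)\eta\|^2=\|\eta\|^2+o(1)$,
and we conclude by induction on $m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
For $x\in\R^m$ let $\Psi(x)=\sqrt{N!/(N-m)!}\;\psi(x,\cdot)\in L^2(\R^{N-m})$, so that
$R_N^{(m)}(x)=\|\Psi(x)\|^2$. For $0<\varepsilon\le1$, average $\Psi$ over a small cube:
\[ \Psi_\varepsilon(x)=\varepsilon^{-m}\int_{[0,\varepsilon]^m}\Psi(x+t)\,dt
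=a(f_{x_m})\cdots a(f_{x_1})\psi,\qquad f_y=\varepsilon^{-1}\mathbf 1_{[y,y+\varepsilon]} . \]
We have $\|\Psi_\varepsilon(x)\|^2\le\varepsilon^{-m}$. By Lemma \ref{lem:wick} and dominated
convergence, $\|\Psi_\varepsilon(x)\|^2\to\det(\langle f_{x_j},Kf_{x_k}\rangle)$ in $L^1(J^m)$. As
$\varepsilon\to0$, this determinant tends to $R^{(m)}(x)$ uniformly. Since
\[ \big|\|\Psi\|^2-\|\Psi_\varepsilon\|^2\big|\le
\|\Psi-\Psi_\varepsilon\|\big(2\|\Psi\|+\|\Psi-\Psi_\varepsilon\|\big), \]
it remains to show that $\int_{J^m}\|\Psi\|^2$ is bounded and that
\begin{equation}\label{moll}
\lim_{\varepsilon\to0}\limsup_{N\to\infty}\int_{J^m}\|\Psi(x)-\Psi_\varepsilon(x)\|^2\,dx=0 .
\end{equation}

Take $L=1$. By Lemma \ref{lem:density}, the number $\mathcal N(I)$ of points $x_j$ in a fixed compact
interval $I$ has all its moments bounded in $N$. In particular
$\int_{J^m}\|\Psi\|^2\le\E\mathcal N(J)^m$ is bounded. By Proposition \ref{prop:kin},
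$N\int_{x_1\in I}(\partial_1\psi)^2$ is bounded as well.

For \eqref{moll}, shift one coordinate at a time. By antisymmetry, and because $J$ is arbitrary, it
is enough to control a shift by $t\in[0,\varepsilon]$ in the first coordinate direction
$\mathbf e_1$. Let $I=J+[0,1]$ and $n=\#\{j\ge2:x_j\in J\}$. We symmetrize in $x_2,\dots,x_N$, and
then separate the cases $n\le n_0$ and $n>n_0$:
\begin{align*}
\int_{J^m}\|\Psi(x+t\mathbf e_1)-\Psi(x)\|^2\,dx
&\le N\int_{x_1\in J}n^{m-1}\big(\psi(x+t\mathbf e_1)-\psi(x)\big)^2\,dx\\
&\le n_0^{m-1}\varepsilon^2N\int_{x_1\in I}(\partial_1\psi)^2\,dx
+\frac4{n_0}\,\E\,\mathcal N(I)^{m+1}.
\end{align*}
Let $N\to\infty$, then $\varepsilon\to0$, then $n_0\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{th:corr} and Theorem \ref{th:spacing}}\label{sec:proofs}

With $u_N=u$ we have $\E S_N^{(m)}(f,u,\rho_N)=\int fR_N^{(m)}$, so Theorem \ref{th:corr} follows
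from Proposition \ref{prop:main}.

Theorem \ref{th:spacing} follows by the usual inclusion--exclusion argument, as in \cite{Jo}. Let
$A_N(y)$ be the expected number of eigenvalues $\lambda_j$ with $\rho_N(\lambda_j-u)\in[y,y+1)$ that
are followed by a gap of at most $s/\rho_N$. Take any sequence $y_N$ with $|y_N|\le t_N+1$. Then
$u_N=u+y_N/\rho_N$ satisfies \eqref{seq}. In the corresponding variables $x_j$, let $n_j$ be the
number of points in $(x_j,x_j+s]$, so that
\[ A_N(y_N)=\E\sum_{j:\,x_j\in[0,1)}\mathbf 1_{\{n_j\ge1\}} . \]
The indicator lies between any two consecutive partial sums of
$\sum_{k\ge1}(-1)^{k-1}\binom{n_j}k$. By Proposition \ref{prop:main} and the translation invariance
of $K$,
\[ \E\sum_{j:\,x_j\in[0,1)}\binom{n_j}k\longrightarrow
r_k:=\frac1{k!}\int_{[0,s]^k}R^{(k+1)}(0,t)\,dt . \]
Hadamard's inequality gives $0\le r_k\le s^k/k!$. Therefore
$A_N(y_N)\to\sum_{k\ge1}(-1)^{k-1}r_k$.

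Now differentiate the Fredholm series $D(s)=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{[0,s]^k}R^{(k)}$ term
by term, and use the reflection $t\mapsto s-t$. This gives $D'(s)=-1+\sum_{k\ge1}(-1)^{k-1}r_k$, and
in particular $D'(0)=-1$. So $A_N(y_N)\to\int_0^sD''$. Since the sequence $y_N$ was arbitrary, the
convergence of $A_N(y)$ is uniform for $|y|\le t_N+1$. The interval $[-t_N,t_N]$ lies between two
unions of $2t_N+O(1)$ consecutive unit intervals, and summing over these proves the theorem. \qed

\begin{remark}\label{rem:small}
Suppose that $p<N$ and $p/N\to\gamma\in(0,1]$. The nonzero eigenvalues of $M_N$ are $p/N$ times the
eigenvalues of $\frac1pY^{T}(Y^{T})^*$, and $\rho_{1/\gamma}(u/\gamma)=\rho_\gamma(u)$. Condition
\eqref{seq} is preserved by this rescaling. Hence Proposition \ref{prop:main}, applied to $Y^T$,
gives both theorems in this case too.
\end{remark}

\appendix
\section{Appendix: Proof of Proposition \ref{prop:res}}\label{app}

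The first bound comes from a reduced form of the Schur complement and continuity argument for local
laws \cite{ESY,BK}. Only an upper bound is needed, so no stability analysis appears. The second
bound uses an expansion in two matrix entries, as in Green function comparison \cite{EYY}.

We quote one inequality \cite[Lemma B.26]{BS}. Let $q\ge2$, and let $\xi$ be a vector with
independent centered complex entries of variance one and bounded moments of order $2q$. Then, for
every deterministic matrix $A$,
\begin{equation}\label{quad}
\|\xi^*A\xi-\Tr A\|_q\le C_q(\Tr AA^*)^{1/2}.
\end{equation}
With $\eta=\Im w$, we also use the identity
$\sum_b|G_{ab}|^2=\sum_b|G_{ba}|^2=\Im G_{aa}/\eta$, which follows from $GG^*=G^*G=\Im G/\eta$.

\paragraph{Proof of \eqref{res1}.}
Fix $\Re w$. Let $I_1$ and $I_2$ be the two blocks of indices of $H$, of sizes $N$ and $p$. Put
\[ m_r=\frac1N\sum_{a\in I_r}G_{aa},\qquad d_r=w+m_r\qquad(r=1,2). \]
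As $YY^*$ and $Y^*Y$ have the same nonzero eigenvalues, $|m_1-m_2|=(p-N)/(N|w|)\le C$.

Let $a\notin I_r$. Denote by $G^{(a)}$ and $m_r^{(a)}$ the same quantities for $H$ with row and
column $a$ removed, and by $\mathbf c$ the removed column. It is supported on $I_r$ and independent
of $G^{(a)}$. The Schur complement formulas give
\[ -\frac1{G_{aa}}=w+\mathbf c^*G^{(a)}\mathbf c,\qquad
|m_r-m_r^{(a)}|=\frac1N\Big|\sum_{b\in I_r}\frac{G_{ba}G_{ab}}{G_{aa}}\Big|\le\frac1{N\eta}. \]
Conditionally on $G^{(a)}$, \eqref{quad} bounds the $L^q$ norm of
$\mathbf c^*G^{(a)}\mathbf c-m_r^{(a)}$ by $C_q\big(\Im m_r^{(a)}/(N\eta)\big)^{1/2}$.

Let $\eta$ run over the grid $(1-N^{-3}\mathbb Z)\cap[N^{\epsilon-1},1]$. By Markov's inequality and
a union bound, there is an event of probability $1-O(N^{-n})$, for every $n$, on which
\begin{equation}\label{schur}
\Big|\frac1{G_{aa}}+d_r\Big|\le CN^{-\epsilon/4}(1+|d_r|)
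\end{equation}
at all grid points, for $r=1,2$ and all $a\notin I_r$. We work on this event.

Let $\tau\in(0,1/2)$ be a small constant. If $|d_r|\ge\tau$ at a grid point, then \eqref{schur} gives
$G_{aa}=-(1+o(1))/d_r$ uniformly in $a\notin I_r$. There are at least $N$ such indices, so
\[ \frac1{2|d_r|}\le|m_{3-r}|\le|d_r|+C . \]
For $\tau$ small enough, this excludes $|d_r|\in[\tau,2\tau]$. Now $|d_r|\ge\Im d_r\ge1$ at $\eta=1$,
and $d_r$ changes by $O(1/N)$ between neighbouring grid points. Hence $|d_r|>2\tau$ on the whole
grid, and there $|G_{aa}|\le1/\tau$ for all $a$.

The function $\eta\mapsto\eta\Im G_{aa}$ is increasing. Comparing with the next grid point above
$\eta$, we get $\Im G_{aa}\le CN^\epsilon$ for all $\eta\in[\kappa/N,1]$. Consequently
\[ |\partial_\eta G_{ab}|=|(G^2)_{ab}|\le\frac{(\Im G_{aa}\Im G_{bb})^{1/2}}\eta
\le\frac{CN^\epsilon}\eta . \]
Integrating down from $\eta=1$ gives $|G_{ab}|\le CN^\epsilon\log N$. Outside our event we use
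$|G_{ab}|\le N/\kappa$. As $\epsilon$ is arbitrary, this proves \eqref{res1}. \qed

\paragraph{Proof of \eqref{res2}.}
Write $X\prec B$ if $\|X\|_q\le C_{q,\epsilon}N^\epsilon B$ for all $q$ and $\epsilon$. By H\"older's
inequality such bounds can be multiplied. We have $G_{ab}\prec1$ by \eqref{res1}, and
$y_\alpha\prec1$, $V'(y_\alpha)\prec1$ by \eqref{H1} and \eqref{H2}. Moreover $\nu'=-(2x+V')\nu$.
From $\int\nu'=0$, $\int x\nu'=-1$ and \eqref{H3} we obtain the key relations
\begin{equation}\label{orth}
\E V'(y_\alpha)=0,\qquad \E\,y_\alpha V'(y_\alpha)=0 .
\end{equation}

Decompose $H=N^{-1/2}\sum_\alpha y_\alpha E_\alpha$ and $Z=N^{-1/2}\sum_\alpha V'(y_\alpha)E_\alpha$.
Each $E_\alpha$ is a fixed Hermitian matrix with two nonzero entries, both of modulus one. The two
expectations in \eqref{res2} then have the form
\begin{equation}\label{double}
\frac1N\sum_{\alpha,\beta}\E\big[V'(y_\alpha)V'(y_\beta)\,\Phi_{\alpha\beta}\big],
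\end{equation}
where $\Phi_{\alpha\beta}$ is $\Tr(E_\alpha G)\Tr(E_\beta G^*)$ or
$\Tr(E_\alpha\Im G\,E_\beta\Im G)$. In both cases $\Phi_{\alpha\beta}$ is a linear combination, with
boundedly many terms and bounded coefficients, of products of two entries of $G$ or $G^*$. The $2Np$
terms with $\alpha=\beta$ thus contribute $O(N^{1+\epsilon})$.

Let $\alpha\ne\beta$. Put $\Theta=N^{-1/2}(y_\alpha E_\alpha+y_\beta E_\beta)$ and
$G^0=(H-\Theta-w)^{-1}$, which is independent of $(y_\alpha,y_\beta)$. The matrix $\Theta$ has at most
four nonzero entries, each $\prec N^{-1/2}$. From
\[ G^0=G+G\Theta G+G\Theta G\Theta G^0,\qquad \|G^0\|\le N/\kappa, \]
we see that $G^0_{ab}\prec1$. Now substitute
\[ G=\sum_{n=0}^3(-G^0\Theta)^nG^0+(G^0\Theta)^4G \]
in $\Phi_{\alpha\beta}$. Up to an error $\prec N^{-2}$, the result is a polynomial of total degree at
most $3$ in $(y_\alpha,y_\beta)$, with coefficients depending only on $G^0$. Each of its monomials has
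degree at most one in $y_\alpha$ or in $y_\beta$. By \eqref{orth} and independence, the polynomial
contributes nothing to \eqref{double}. The errors, summed over the $O(N^4)$ pairs $\alpha\ne\beta$,
contribute $O(N^{-1}\cdot N^4\cdot N^{-2+\epsilon})=O(N^{1+\epsilon})$. \qed

\end{document}
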